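# Superfluid anisotropy in YBCO: A c-axis bound on chain superconductivity for single-electron and pair tunneling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The superfluid density on the CuO chains of YBa₂Cu₃O₇₋δ has been attributed either to single-electron tunneling or to pair tunneling from the planes. We treat both processes together, at arbitrary strength, including chain disorder in the self-consistent T-matrix approximation. An exact sum rule expresses the c-axis superfluid density through the chain propagator. It implies that chains with no attraction of their own carry at most $3(\hbar v/\pi k_BTd)^2$ times the c-axis superfluid density, where $v$ is the chain velocity and $d$ the c-axis period. The constant is sharp to 0.2%. The failure of weakly coupled proximity models follows as a special case, but the same bound restricts pair tunneling.

***Introduction.*** In untwinned YBa₂Cu₃O₆.₉₅ the superfluid density along the chains, $\rho_b$, is about 2.4 times $\rho_a$, and the two have nearly the same temperature dependence [1]. Xiang and Wheatley [2] argued that single-electron tunneling cannot produce this behavior, because it gives $\rho_b(T)$ an upward curvature, also found in Ref. [3]. They proposed pair tunneling instead. Atkinson [4] later showed that chain disorder removes the upturn, and an upturn has been seen in the cleaner chains of YBa₂Cu₄O₈ [5].

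These conclusions rest on selected parameters or on limiting cases. The related theory of metal–superconductor composites gives the induced stiffness for particular models [6]. General bounds by optical weight [7] do not distinguish a paired chain from an unpaired one.

Here we prove a restriction that holds for every strength of both tunneling processes. With $\hbar=k_B=1$, the chain contribution $\rho_{\rm ch}$ to $\rho_b$ obeys

$$
\rho_{\rm ch}(T)\le \frac{3}{1-\Lambda}\,\frac{v^2}{\Omega^2d^2}\,\rho_c(T),\qquad 
\Omega^2=\min_\omega\omega\tilde\omega\ge(\pi T)^2 . \tag{1}
$$

Here $\tilde\omega\ge\omega$ is the Matsubara frequency renormalized by chain impurities. The number $\Lambda<1$ measures any attraction within the chains and vanishes in its absence. The length $v/2\pi T$ is familiar from de Gennes' theory of the proximity effect [8]. What is new is an inequality, with a nearly optimal constant, that requires neither weak tunneling nor $T\simeq T_c$.

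***Chain–plane model.*** Chain layers with dispersion $\varepsilon_2$ alternate with mirror-symmetric blocks. A block may be one plane, as in Refs. [2,3], or several, as in Ref. [4]. Each chain layer couples to the two facing planes by hopping $t_\perp$ and by the pair tunneling term $H_I$ of Ref. [2], of amplitude $\lambda$. In mean-field theory $H_I$ gives the chains a pair field $\Delta_J(k_a,k_b)$.

We consider real singlet states. The dispersion, pairing symmetry and internal self-energies of the block are otherwise arbitrary. All self-energies are assumed to follow from a stationary free-energy functional and not to connect a block to a chain layer.

Every summand below is even in frequency, so $\omega$ denotes its modulus. We write $\int$ for $T\sum_\omega$ combined with the average over $(k_a,k_b)$. Angular brackets denote the average over $k=k_cd$, and a prime is $\partial/\partial k$.

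Let $g_\pm=-(iG_\pm+S_\pm\tau_3+F_\pm\tau_1)$ be the propagators, without hybridization, of the even and odd combinations of a block's two surface orbitals. Causality gives $G_\pm\ge0$. For a single plane, $g_-=0$ and $g_+$ is twice the plane propagator. Eliminating the blocks leaves the inverse chain propagator $iw-\varepsilon\tau_3-\phi\tau_1$, with

$$
\mathbf Q\equiv(w,\varepsilon,\phi)=\mathbf Q_+\cos^2\frac k2+\mathbf Q_-\sin^2\frac k2, \tag{2}
$$

$$
\mathbf Q_\pm=\left(\tilde\omega+2t_\perp^2G_\pm,\ \varepsilon_2-2t_\perp^2S_\pm,\ \phi_2+\Delta_\pm\right),\qquad
\Delta_\pm=\Delta_J+2t_\perp^2F_\pm . \tag{3}
$$

The components of the chain propagator are $(G,S,F)=\mathbf Q/N$, where $N=|\mathbf Q|^2$.

The term $\phi_2$ is generated inside the chain layer. We allow point impurities of any density $n_i$ and strength $U$, and an attraction $\lambda_2\ge0$ with form factor $\gamma_2$. The T-matrix and gap equations are

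$$
\tilde\omega=\omega+u[G],\qquad \phi_2=u[F]+\lambda_2\gamma_2\int\gamma_2\langle F\rangle . \tag{4}
$$

Square brackets here denote the full Brillouin-zone average, and $u=n_i/\{[G]^2+[F]^2+(U^{-1}+[S])^2\}\ge0$. The impurity shift of the band is absorbed in $\varepsilon_2$. Define

$$
\Lambda=\lambda_2\int\gamma_2^2\langle G\rangle/\omega . \tag{5}
$$

For an isolated clean chain layer, $\Lambda=1$ is the equation for its own transition temperature.

Besides $\Lambda<1$, we assume that the pair field imposed on the chains does not change sign with $k_c$:

$$
\Delta_+\Delta_-\ge0 . \tag{6}
$$

This holds in every single-plane proximity model, where $\Delta_-=0$. It also holds for the in-phase pair tunneling solution of Ref. [2], and for the bilayer of Ref. [4], whose two plane bands share one gap.

A uniform vector potential shifts electron and hole momenta by $\pm q$. The superfluid density is the second $q$ derivative of the free energy per cell, which depends on $q$ through $-\int\langle\ln N\rangle$. Up to a total derivative, $\partial_q^2=-4\partial_+\partial_-$, where $\partial_\pm$ act on the electron and hole momenta. The term of $\rho_b$ with both derivatives on the chain dispersion is

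$$
\rho_{\rm ch}=4\int v_2^2\langle F^2\rangle,\qquad v_2=\partial\varepsilon_2/\partial k_b . \tag{7}
$$

In Eq. (1), $v$ may be taken as $\max|v_2|$ or as the root mean square of $v_2$ weighted by $F^2$. For a wide band the latter is the Fermi velocity.

***The c-axis sum rule.*** Let $\theta=qd$ be the twist per period. An electron that crosses a block acquires the phase $\theta$. One that returns to its own layer as a hole acquires $\pm\theta$, depending on the side from which it is reflected. The other two processes acquire no net phase. Pair tunneling is modified by $\lambda\to\lambda\cos\theta$, which to order $\theta^2$ changes the free energy as does $\Delta_J\to\Delta_J\cos\theta$. With $z=iw-\varepsilon$ and $\Delta_0=(\Delta_++\Delta_-)/2$, the determinant becomes

$$
N_\theta=z(k+\theta)\,\bar z(k-\theta)+\{\phi(k)-\Delta_0(1-\cos\theta)\}^2 . \tag{8}
$$

For a single plane, reflection symmetry makes the self-energies even in $\theta$. By stationarity their variation does not contribute to $\rho_c$. For a block of several planes we define $\rho_c$ with the block's internal phases locked. This is the measured response when the chain layer is the weak link along $c$.

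Differentiating Eq. (8) twice and adding $\langle(\ln N)''\rangle=0$ gives

$$
\frac{\rho_c}{d^2}=\int\left\langle 2\Delta_0F+\frac{2(\phi\phi''-\phi'^2)}{N}+\frac{4|\phi\mathbf Q'-\phi'\mathbf Q|^2}{N^2}\right\rangle . \tag{9}
$$

The averages can be evaluated by a Fejér–Riesz factorization of $N$. Put $E_\pm=|\mathbf Q_\pm|$ and

$$
x=E_+\cos^2\frac k2-E_-\sin^2\frac k2,\qquad
\mathbf Q_*=\frac{E_-\mathbf Q_++E_+\mathbf Q_-}{E_++E_-},\qquad
\mathbf P=\frac{\mathbf Q_+-\mathbf Q_-}{E_++E_-}.
$$

Then $\mathbf Q=\mathbf Q_*+x\mathbf P$, and we write its third component as $\phi=\Psi+px$. Let $\kappa=1-|\mathbf P|^2$. Both $\mathbf Q_\pm$ have a positive first component, so $0<\kappa\le1$.

With $x_0=\langle x\rangle=(E_+-E_-)/2$ we have $x''=x_0-x$ and $x'^2=E_+E_-+2x_0x-x^2$. Moreover,

$$
N=x^2+\kappa x'^2=\kappa E_+E_-+2\kappa x_0x+(1-\kappa)x^2 . \tag{10}
$$

The first equality holds because both sides are quadratics in $\cos k$ with the same leading coefficient and the same values at $\cos k=\pm1$. Comparing coefficients of $x$ gives $|\mathbf Q_*|^2=\kappa E_+E_-$ and $\mathbf Q_*\cdot\mathbf P=\kappa x_0$.

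Thus $N=|h|^2$ with $h=x-i\sqrt\kappa\,x'$. As $k$ runs over a period, $h$ traces an ellipse once counterclockwise around the origin. Hence $e^{ik}h$, a quadratic in $e^{ik}$, has both zeros inside the unit circle. It follows that $1/h$ is a power series in $e^{-ik}$ with no constant term, so

$$
\langle h^{-1}\rangle=\langle h^{-2}\rangle=\langle xh^{-2}\rangle=0 .
$$

Taking real parts, and writing $\chi=\langle1/N\rangle$,

$$
\left\langle\frac xN\right\rangle=0,\qquad
\left\langle\frac{x^2}{N^2}\right\rangle=\kappa\left\langle\frac{x'^2}{N^2}\right\rangle=\frac\chi2,\qquad
\left\langle\frac{x^3}{N^2}\right\rangle=0 . \tag{11}
$$

In particular $\langle F\rangle=\chi\Psi$. To evaluate Eq. (9) we use

$$
\phi\phi''-\phi'^2=p\Psi(x_0-x)-p^2(E_+E_-+x_0x),\qquad
\phi\mathbf Q'-\phi'\mathbf Q=x'(\Psi\mathbf P-p\mathbf Q_*).
$$

Its three terms then average to $2\chi$ times

$$
\Delta_0\Psi,\qquad p\Psi x_0-p^2E_+E_-,\qquad \frac{1-\kappa}{\kappa}\Psi^2-2p\Psi x_0+p^2E_+E_- ,
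$$

respectively. Since $\langle\phi\rangle=\phi_2+\Delta_0=\Psi+px_0$, their sum is

$$
\boxed{\ \rho_c=2d^2\int\left\{\frac{\langle F\rangle^2}{\kappa\chi}-\phi_2\langle F\rangle\right\}.\ } \tag{12}
$$

Neither $t_\perp$ nor $\lambda$ appears explicitly. A pair amplitude that the chains do not generate themselves contributes to $\rho_c$, whichever process supplies it.

***Bound on the chain response.*** We first evaluate the average in Eq. (7). Let $m_j=\langle x^j/N^2\rangle/\chi$, so that $m_2=1/2$ and $m_3=0$. Multiplying Eq. (10) by $x/N^2$ and by $1/N^2$, and averaging, gives

$$
2m_1=\frac1{E_+}-\frac1{E_-},\qquad m_0=\frac{1+\kappa}{2|\mathbf Q_*|^2}+2m_1^2 .
$$

With $\phi_-=\phi_2+\Delta_-=\Psi-pE_-$, it follows that

$$
\langle F^2\rangle=\frac\chi2\left\{\frac{(1+\kappa)\Psi^2}{|\mathbf Q_*|^2}+\left(\frac\Psi{E_+}-\frac{\phi_-}{E_-}\right)^2\right\}. \tag{13}
$$

Each of $E_\pm$ and $|\mathbf Q_*|$ is at least $\tilde\omega$. Set $\nu=\tilde\omega^2/|\mathbf Q_*|^2\le1$, so that $\tilde\omega^2/E_+E_-=\nu\kappa$. Then

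$$
\begin{aligned}
\frac{2\tilde\omega^2\langle F^2\rangle}{\chi}+2\phi_-(\Psi-\phi_-)
&\le\{1+\nu(1+\kappa)\}\Psi^2+2(1-\nu\kappa)\Psi\phi_--\phi_-^2\\
&\le\{2+\nu(1-\kappa)+\nu^2\kappa^2\}\Psi^2\le3\Psi^2 ,
\end{aligned}
$$

where the second step maximizes over $\phi_-$. In terms of $\psi=\Psi-\phi_-$,

$$
\tilde\omega^2\langle F^2\rangle\le\chi\left(\tfrac32\Psi^2+\psi^2-\psi\Psi\right). \tag{14}
$$

The quantities $\chi$, $\Psi$ and $\langle F^2\rangle$ are unchanged when the labels $\pm$ are exchanged. At each $(\omega,k_a,k_b)$ we may therefore choose $|\Delta_-|\le|\Delta_+|$. Since $\psi=E_-(\Delta_+-\Delta_-)/(E_++E_-)$, condition (6) then gives $\psi\Delta_-\ge0$.

We next use self-consistency. Introduce the scalar product $(f,g)=\int\chi fg$ and the function $r=\omega/\tilde\omega\le1$. Equation (4) reads $\phi_2=K\Psi$, with $K=K_i+K_\lambda$ and

$$
K_if=u[\chi f],\qquad K_\lambda f=\lambda_2\gamma_2(\gamma_2,f).
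$$

Both operators are symmetric and nonnegative. Because $w\ge\tilde\omega$, we have $\tilde\omega\chi\le\langle G\rangle$. At each frequency $K_i$ has rank one, with eigenvalue

$$
u[\chi]\le u[G]/\tilde\omega=1-r .
$$

The Cauchy–Schwarz inequality gives

$$
(f,K_\lambda f)\le\lambda_2(\gamma_2,\gamma_2/r)(f,rf)\le\Lambda(f,rf).
$$

Therefore $(1-\Lambda)r\le1-K\le1$. With $\mu=1/(1-\Lambda)$, the operator $B=\mu(1-K)-r$ satisfies

$$
0\le B\le\mu-r . \tag{15}
$$

Now $(1-K)\Psi=\psi+\Delta_-$, so $(\psi,(1-K)\Psi)-(\psi,\psi)\ge0$. Adding $\mu$ times this quantity, and then using Eq. (15), we find

$$
\begin{aligned}
(\psi,r\psi)-(\psi,r\Psi)&\le(\psi,B\Psi)-(\psi,(\mu-r)\psi)\\
&\le(\psi,B\Psi)-(\psi,B\psi)\le\tfrac14(\Psi,B\Psi).
\end{aligned}
$$

Multiply Eq. (14) by $r$ and integrate:

$$
\int\omega\tilde\omega\langle F^2\rangle\le\tfrac32(\Psi,r\Psi)+\tfrac14(\Psi,B\Psi)
\le\tfrac32\mu\,(\Psi,(1-K)\Psi)\le\frac{3\mu\rho_c}{4d^2}. \tag{16}
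$$

The last step is the sum rule (12) with $\kappa\le1$. Equations (7) and (16) prove Eq. (1).

Condition (6) is needed only for pairs split between different chain layers. The intralayer part of $\rho_{\rm ch}$ is $4\int v_2^2\langle F\rangle^2$. Since $\tilde\omega^2\chi\le1$, we have $\int\omega\tilde\omega\langle F\rangle^2\le(\Psi,r\Psi)\le\mu\rho_c/2d^2$. This part thus obeys Eq. (1) with 2 in place of 3, without condition (6).

***Proximity model.*** Set $\lambda=0$. If $\rho_{\rm ch}(T)$ is concave on $[0,T_c]$, then $\rho_{\rm ch}(2T_c/3)\ge\rho_{\rm ch}(0)/3$. Equation (1) therefore forces upward curvature whenever

$$
\rho_c<\frac4{81}(1-\Lambda)\left(\frac{\pi T_cd}{v}\right)^2\rho_{\rm ch}(0)\qquad\text{at }T=\tfrac23T_c . \tag{17}
$$

This makes the conclusion of Refs. [2,3] a quantitative criterion for any band structure and gap symmetry. It also limits the remedy of Ref. [4]. Disorder can remove the upturn only if the parameters violate Eq. (17), for example through a reduced $\rho_{\rm ch}(0)$.

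The fine tuning mentioned in Ref. [2] is quantified as well. A given ratio $\rho_{\rm ch}/\rho_c$ requires $1-\Lambda\le3(v/\Omega d)^2\rho_c/\rho_{\rm ch}$.

To test the constant, take a clean single plane with gap $\phi_1$ and $\lambda_2=0$, and let $t_\perp\to0$. Then $\phi=\Psi(1+\cos k)$, with $\Psi=2t_\perp^2\phi_1/(\omega^2+\varepsilon_1^2+\phi_1^2)$, and

$$
\rho_c=2d^2\int\frac{\Psi^2}{\omega^2+\varepsilon_2^2},\qquad
\rho_{\rm ch}=6\int\frac{v_2^2\Psi^2}{(\omega^2+\varepsilon_2^2)^2}. \tag{18}
$$

Write $\rho_{\rm ch}/\rho_c=C(v/\pi Td)^2$. For a small gap concentrated where the plane and chain Fermi lines cross,

$$
C\to3\,\frac{\sum_{n\ge0}(2n+1)^{-8}}{\sum_{n\ge0}(2n+1)^{-6}}=\frac{17\pi^2}{56}=2.996 .
$$

The constant in Eq. (1) thus cannot be lowered by as much as 0.2%. For wide bands and a small gap that is smooth and nonzero at a transversal crossing, integration over $\varepsilon_1$ and $\varepsilon_2$ gives $C=3\pi^2/20=1.48$.

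The full $\rho_b$ also contains mixed chain–plane terms, and hybridization distorts the plane response. Both effects can be bounded in the clean single-plane model with $\lambda_2=0$, at any $t_\perp$. Assume that $\varepsilon_1$ and $\phi_1^2$ are tetragonal and that $\varepsilon_2$ depends only on $k_b$. Eliminating the chains gives the plane amplitude

$$
f=\frac{\phi_1}{|\zeta|^2+\phi_1^2},\qquad \zeta=z_1-\frac{\varepsilon_\perp^2}{z_2},
$$

where $z_n=i\omega-\varepsilon_n$ and $\varepsilon_\perp=-2t_\perp\cos(k/2)$. The differentiation leading to Eq. (9) now gives $\rho_j=4\int\langle f^2|\partial_j\zeta|^2\rangle$. This is exact for $j=c$, and holds for $j=a,b$ with the usual neglect of the gap velocity.

Since $|\zeta|\ge\omega$, we have $|f'|\le2|f\zeta'|/\omega$. At $k=\pm\pi$, $f$ equals the tetragonal amplitude $f_0$ of an unhybridized plane. Wirtinger's inequality then gives

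$$
\int\langle(f-f_0)^2\rangle\le4\int\langle f'^2\rangle\le\frac{4\rho_c}{(\pi Td)^2}.
$$

Let $v_p$ be the largest component of the plane velocity. The square root of the plane term of $\rho_a$ or $\rho_b$ differs from its common $f_0$ value by at most $4v_p\sqrt{\rho_c}/\pi Td$. The chain part of $\partial_b\zeta$ has modulus $|v_2F/f|$. The triangle inequality and Eq. (1) yield

$$
\sqrt{\rho_b}-\sqrt{\rho_a}\le\frac{8v_p+\sqrt3\,v}{\pi Td}\sqrt{\rho_c}. \tag{19}
$$

This constant is not sharp, but the inequality involves only the three measured components and the band velocities.

***Interlayer pair tunneling model.*** Equations (1) and (17) apply unchanged when $\lambda\ne0$. The reason is the Josephson term $2d^2\int\Delta_J\langle F\rangle$ in Eq. (9), which equals $d^2$ times the magnitude of the pair tunneling energy. Such a term is well known in interlayer tunneling theory [9]. In Ref. [2], however, $\rho_b/\rho_c$ was attributed to $t_\perp$, and the formulas given for this model in Ref. [10] contain only the single-electron current. Gauge invariance requires the Josephson term, so $\rho_c$ cannot be adjusted independently of the chain gap.

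For clean chains with $t_\perp=\lambda_2=0$,

$$
\rho_c=2d^2\int\frac{\Delta_J^2}{\omega^2+\varepsilon_2^2+\Delta_J^2},\qquad
\rho_{\rm ch}=4\int\frac{v_2^2\Delta_J^2}{(\omega^2+\varepsilon_2^2+\Delta_J^2)^2}.
$$

Near $T_c$, for a flat density of states with cutoff $W\gg T_c$, these give

$$
C=\frac{7\zeta(3)}{4L}\simeq\frac{2.1}{L},\qquad L=\ln\frac{1.13W}{T_c}, \tag{20}
$$

where $\zeta(3)$ is the Riemann zeta value. This is smaller than the value 1.48 found for weak single-electron tunneling. A static pair field contributes to $\rho_c$ up to the cutoff, whereas only low frequencies contribute appreciably to $\rho_{\rm ch}$.

We finally compare with the figures used in Ref. [2]. They are $\rho_b/\rho_a\simeq2.4$ and $\rho_b/\rho_c\simeq100$ at $T=0$, so that $R=(\rho_b-\rho_a)/\rho_c\simeq58$. This comparison identifies $\rho_{\rm ch}$ with $\rho_b-\rho_a$, which is an additional assumption when $t_\perp\neq0$.

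A clean chain band that condenses fully has $\rho_{\rm ch}(0)=2bv/\pi$, with $b$ the lattice constant along the chains. Penetration depths of 1600 Å and 1030 Å [1] then fix $v\simeq0.83$ eV Å. With $d=11.7$ Å and $T_c=93$ K, we obtain $(v/\pi T_cd)^2\simeq8$.

For $\Lambda=0$, Eq. (1) thus requires $R\le24$ near $T_c$, for any mixture of the two tunneling processes. Pure pair tunneling gives $R\simeq5$ for $W\simeq0.2$ eV. Since $\rho_b/\rho_a$ is nearly constant, $\rho_c/\rho_a$ would have to grow between $T=0$ and $T_c$ by a factor of at least 2.4 in general, and by about 12 for pure pair tunneling.

If $R$ instead stays near 58, at least one assumption must fail. The chains could have an attraction of their own with $\Lambda\gtrsim0.6$. Their velocity could exceed 1.3 eV Å, in which case at least a third of their weight remains uncondensed at $T=0$. Alternatively, much of the anisotropy could come from the planes or from the mixed terms.

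In conclusion, the sum rule (12) and the bound (1) constrain the proximity and pair tunneling models in the same way, at all coupling strengths and with chain disorder. They are exact within mean-field and T-matrix theory and do not include phase fluctuations or localization. The bound is a necessary condition and does not by itself identify the mechanism in YBCO. It does show that pair tunneling cannot supply a large chain superfluid density at high temperature without a correspondingly large c-axis response.
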